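\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fM}{\mathfrak{M}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}{Example}[section]

\begin{document}
\title{Khintchine's theorem on manifolds, with prime denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Khintchine's theorem with prime denominators, with an arbitrary inhomogeneous shift, on every nondegenerate analytic submanifold of $\R^n$, $n\ge3$, that has no linear projection onto a curve spanning more than $n/2$ dimensions. This class contains surfaces of arbitrarily large codimension. On the same manifolds, we show that the convergence half of Khintchine's theorem needs no monotonicity. The main new tool is a non-divergence estimate along Hamiltonian flows in rational hyperplane sections.
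\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

\subsection{General introduction.}
For $y\in\R^n$, let $\|y\|$ be the distance from $y$ to $\Z^n$ in the supremum norm. Let $\psi$ be non-increasing. By Khintchine's theorem, the inequality $\|qy\|<\psi(q)$ has infinitely many solutions for almost all or almost no $y$, according as $\sum\psi(q)^n$ diverges or converges.

The theorem survives two kinds of restriction. One may confine $q$, in both the inequality and the series, to the primes \cite{DS,Ga}. Or one may confine $y$ to a nondegenerate manifold. The latter problem was solved for planar curves in \cite{BDV,VV}, and for analytic manifolds in general by Beresnevich \cite{Be} and Beresnevich--Yang \cite{BY}; see also \cite{BDY}.

This paper imposes both restrictions together. The known proofs for general manifolds count all denominators of a given size at once, by the geometry of numbers, and do not say which denominators occur.

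Let $f:U\to\R^n$ be real analytic on a connected open set $U\subset\R^d$, and {\em nondegenerate}: its image lies in no affine hyperplane. Let $s(f)$ be the largest $s$ for which some linear surjection $\R^n\to\R^s$ carries $f(U)$ to a curve (see Sec.~\ref{sec:map}). Our results are as follows.

\begin{enumerate}
\item Sec.~\ref{sec:single} treats one denominator at a time. Thm.~\ref{thm:nonmono} says that, if $s(f)\le n/2$, the convergence half of Khintchine's theorem holds on $f(U)$ for {\em every} function $\psi$, monotonic or not.

\item Sec.~\ref{sec:conv} and Sec.~\ref{sec:div} treat primes. Let $n\ge3$, $s(f)\le n/2$, $\theta\in\R^n$, and let $\psi$ be non-increasing. Thms.~\ref{thm:conv} and \ref{thm:div} show that
\begin{equation}\label{eq:main}
\|pf(x)-\theta\|<\psi(p)
\end{equation}
has infinitely many prime solutions $p$ for almost all or almost no $x\in U$, according as $\sum_p\psi(p)^n$ diverges or converges. The convergence half needs no condition on $s(f)$.
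\end{enumerate}

The condition $s(f)\le n/2$ holds for all nondegenerate manifolds of dimension at least $n/2+1$. More significantly, it allows dimension $2$ with $n$ arbitrarily large. For example, it holds for the list of all nonconstant monomials of degree at most $D$ in two or more variables, for every $D$.

We do {\em not} prove the divergence half when $s(f)>n/2$. In particular we do not prove it for curves.

\subsection{Discussion of method.}
Expanding \eqref{eq:main} in a Fourier series leads to the functions $e(q\,k\cdot f(x))$, where $q\approx Q$ and $k\in\Z^n$ has size up to about $H=Q^{1/n}$.

\subsubsection{The first moment.}
The condition on $s(f)$ forces the tangent plane at a typical point to be Diophantine. After we remove a small set of $x$, the same for all $q\approx Q$, none of the phases has a stationary point. This gives the expected measure for each individual denominator.

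\subsubsection{The second moment.}
For divergence we must also show that different primes seldom work for the same $x$, and here no logarithm may be lost. We majorize the primes by a sieve weight. The sum over $q$ is then concentrated where $k\cdot f(x)$ is near a rational of small denominator, that is, near rational hyperplane sections of the manifold.

Two sections that cross transversally give almost orthogonal terms. So it suffices to show that few points lie on two sections that are nearly tangent. This is Prop.~\ref{prop:tangent}, the main point of the paper.

To prove it we fix the first hyperplane and move along the Hamiltonian flow of $k\cdot f$. This flow preserves both Lebesgue measure and the section. A second, nearly tangent hyperplane gives a short vector in a lattice that moves with the flow, and quantitative non-divergence shows that this is rare.

\subsection{Connection to existing work.}
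Rational points with a single denominator were counted by Dodson--Rynne--Vickers \cite{DRV}, Beresnevich--Vaughan--Velani--Zorin \cite{BVVZ} and Simmons \cite{Si}. Such counts give convergence theorems without monotonicity, and these are the closest precedents for Thm.~\ref{thm:nonmono}. Their curvature hypotheses force $d\gg\sqrt n$. For the parabola see \cite{Hu,GK}.

Approximation by primes on particular curves and lines, with prime numerators as well, was studied by Harman--Jones \cite{HJ} and Baier--Ghosh \cite{BG}, with exponents short of the critical one. We know of no earlier zero-one criterion for prime denominators on nondegenerate manifolds of fixed dimension and large codimension.

Several ingredients are borrowed. The non-divergence estimates are those of Kleinbock--Margulis \cite{KM} and Bernik--Kleinbock--Margulis \cite{BKM}. The idea of using them to discard a special part of the manifold is from \cite{BY}. Schindler--Srivastava--Technau \cite{SST} combined it with non-stationary phase. Prop.~\ref{prop:planes} is a case of the theory of Diophantine approximation on manifolds of matrices; see Aka--Breuillard--Rosenzweig--de Saxc\'e \cite{ABRS}. The sieve weights are the smoothed Selberg weights of \cite[Appendix D]{GT}.

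\subsection{Structure of paper.}
Sec.~\ref{sec:notn} fixes notation. The theorems are stated and proved in Sec.~\ref{sec:single}--\ref{sec:div}, assuming two measure estimates, Props.~\ref{prop:planes} and \ref{prop:tangent}. These are proved in Sec.~\ref{sec:back}.

\section{Notation.}\label{sec:notn}

\subsection{General notation.}
We write $e(t)=e^{2\pi it}$, $|\cdot|$ for Euclidean norms, and $\vol$ for Lebesgue measure. The letter $p$ denotes a prime. The letter $c$ denotes a positive constant that may change from line to line. Constants may depend on $f$ and on the balls, parameters and smooth functions fixed below.

\subsection{The map $f$.}\label{sec:map}
Throughout, $f$ is analytic and nondegenerate. For $u\in\R^n$ put $f_u=u\cdot f$. Formally, $s(f)$ is the largest dimension of a subspace $L\subset\R^n$ such that
$$\nabla f_u\wedge\nabla f_v\equiv0\qquad\text{for all }u,v\in L.$$
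It is unchanged by restriction to a connected open subset and by analytic changes of variable.

\begin{ex}
If $f$ has rank $d$ somewhere, then $s(f)\le n-d+1$. If $f$ lists the nonconstant monomials of degree $\le D$ in $d\ge2$ variables, then $s(f)\le D\le n/2$.
\end{ex}

The first claim holds because $u\mapsto\nabla f_u(x)$ has a kernel of dimension $n-d$. For the second, let $L$ be as above and $0\ne v\in L$. Near a point where $\nabla f_v\neq0$, each $f_u$ with $u\in L$ is a function of $f_v$. Restriction to a line transverse to the level set therefore embeds $L$ in the polynomials of degree $\le D$ in one variable, modulo constants. Finally $n\ge D(D+3)/2\ge2D$.

\subsection{Localization.}
Our theorems are local. It is enough to prove them on some ball $B_0$ about almost every point of $U$. Put $B_1=2B_0$ and $B_2=3B_0$. We take $B_0$ small enough for the local results quoted in this paper to hold on $B_2$.

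The first of these is \cite[Thm.~1.4]{BKM}. It gives, for $0<\lambda\le1$, $K>0$ and $T\ge1$,
\begin{multline}\label{eq:BKM}
\vol\{x\in B_2:\ \exists k\in\Z^n,\ 0<|k|\le T,\ \|f_k(x)\|\le\lambda,\ |\nabla f_k(x)|\le K\}\\
\ll\max(\lambda,\lambda KT^{n-1})^{c}.
\end{multline}

\subsection{Scales and test functions.}
Fix $0<\kappa\le1/100$; it will be restricted further in Sec.~\ref{sec:div}. The letter $Q$ denotes a large power of $2$, and
$$H=Q^{1/n},\qquad \varepsilon=\kappa/(4n),\qquad R=H^{\varepsilon}.$$
A {\em frequency} of level $Q$ is a vector $k\in\Z^n$ with $0<|k|\le RH$. A quantity is {\em negligible} if it is $O_J(Q^{-J})$ for every $J$. We write $A\approx A'$ if $A-A'$ is negligible.

Fix a smooth $\phi:\R^n\to[0,1]$, supported in $(-1,1)^n$ and equal to $1$ on $[-\frac12,\frac12]^n$. Given a shift $\theta$ and a {\em width} $\beta$ with
\begin{equation}\label{eq:width}
(Q\log^2Q)^{-1/n}\le\beta\le1,
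\end{equation}
put
$$\Phi(y)=\sum_{a\in\Z^n}\phi\Big(\frac{y-\theta-a}{\beta}\Big)=\sum_{k\in\Z^n}c_k\,e(k\cdot y).$$
Then $c_0\asymp\beta^n$ and $c_k\ll_J\beta^n(1+\beta|k|)^{-J}$, uniformly in $\theta$. In particular the terms with $|k|>RH$ have negligible sum.

\subsection{Cutoffs and integration by parts.}
For $0<\sigma\le1$, a function $a$ is {\em $\sigma$-smooth} if its derivatives of order $j$ are $O_j(\sigma^{-j})$ for all $j\ge0$.

For any set $Z\subset\R^d$ there is a $\sigma$-smooth function with values in $[0,1]$ that vanishes on $Z$ and equals $1$ at distance $\ge\sigma$ from $Z$. It is obtained by mollifying the indicator of the complement of the $\sigma/2$-neighbourhood of $Z$. We call it a {\em $\sigma$-cutoff for $Z$}. We also fix a smooth $\Omega:[0,\infty)\to[0,1]$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$.

\begin{lem}\label{lem:ibp}
Let $a$ be $\sigma$-smooth and supported in $B_1$. Let $F$ be real, with derivatives of each order $j\ge1$ bounded by $O_j(Z)$ on $B_1$. Suppose that $|\nabla F|\gg Y$ wherever $a\ne0$, and that $\sigma\ll Y/Z$. Then $\int a\,e(F)\ll_J(\sigma Y)^{-J}$ for all $J$.
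\end{lem}

\proof On the support of $a$, the derivatives of order $j$ of $\nabla F/|\nabla F|^2$ are $O_j(Y^{-1}\sigma^{-j})$. Integrate by parts $J$ times along this vector field. \qed

\section{Single denominators.}\label{sec:single}

\begin{thm}\label{thm:nonmono}
Suppose $s(f)\le n/2$. Let $\psi:\N\to[0,\infty)$ be any function with $\sum\psi(q)^n<\infty$, and let $\theta_q\in\R^n$ be arbitrary. For almost every $x\in U$, the inequality $\|qf(x)-\theta_q\|<\psi(q)$ has finitely many solutions.
\end{thm}

The input is the following statement about tangent planes, proved in Sec.~\ref{sec:planes}.

\begin{prop}\label{prop:planes}
Suppose $s(f)\le n/2$, and fix $C\ge1$. For $K\ge1$,
$$\vol\{x\in B_2:\ \exists k\in\Z^n,\ 0<|k|\le K,\ |\nabla f_k(x)|\le CK^{3/4-n/2}\}\ll K^{-c}.$$
\end{prop}

\begin{lem}\label{lem:single}
Suppose $s(f)\le n/2$, and put $\sigma_0=(RH)^{-n/2-1/4}$. There is a $\sigma_0$-smooth function $\chi_0:\R^d\to[0,1]$, equal to $1$ outside a set of measure $O(Q^{-c})$, such that
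$$\int w(x)\chi_0(x)\Phi(qf(x))\,dx\approx c_0\int w\chi_0$$
for each fixed $w\in C_c^\infty(B_1)$. This is uniform in $q\in[Q/4,Q]$, the shift and the width.
\end{lem}

\proof Put $K=RH$ and $y=K^{3/4-n/2}$, so that $\sigma_0=y/K$. Let $\chi_0$ be a $\sigma_0$-cutoff for the set of $x\in B_1$ at which $|\nabla f_k(x)|\le y$ for some frequency $k$. Within distance $\sigma_0$ of such a point we have $|\nabla f_k|\ll y$. So Prop.~\ref{prop:planes} bounds the measure of $\{\chi_0\ne1\}$.

For each frequency $k$, apply Lem.~\ref{lem:ibp} to $qf_k$ with $Y=Qy$ and $Z=QK$. Since $\sigma_0Y=H^{1/2}R^{1/2-n}\ge H^{1/4}$, the integral $\int w\chi_0\,e(qf_k)$ is negligible. \qed

\proof (of Thm.~\ref{thm:nonmono}.) Take $w\ge0$ equal to $1$ on $B_0$. For $Q/2<q\le Q$ use the shift $\theta_q$ and the width $\max(2\psi(q),(Q\log^2Q)^{-1/n})$. By Lem.~\ref{lem:single}, the set of $x\in B_0$ with $\chi_0(x)=1$ for which $q$ is a solution has measure
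$$\ll\psi(q)^n+(Q\log^2Q)^{-1}.$$
This is summable over $q$. The measures of the sets $\{\chi_0\ne1\}$ are summable over $Q$. The Borel--Cantelli lemma finishes the proof. \qed

\section{Prime denominators (I): convergence.}\label{sec:conv}

In this section there is no hypothesis on $s(f)$.

\begin{thm}\label{thm:conv}
Let $\theta\in\R^n$, and let $\psi\ge0$ be non-increasing with $\sum_p\psi(p)^n<\infty$. For almost every $x\in U$, the inequality \eqref{eq:main} has finitely many prime solutions.
\end{thm}

\subsection{The sieve weight.}
Fix a smooth $g:\R\to[0,1]$ supported in $(-1,1)$, with $g(0)=1$. Put $z=R^{1/2}$ and
$$\nu(q)=\Big(\sum_{r\mid q}\mu(r)\,g\Big(\frac{\log r}{\log z}\Big)\Big)^2=\sum_{r\mid q,\ r\le R}\lambda_r.$$
Then $\sum|\lambda_r|\le R$, and $\nu(p)=1$ for $p>z$.

\begin{lem}\label{lem:sieve}
For $j=1,2$ we have $\sum_{q\le Q}\nu(q)^j\ll Q/\log Q$.
\end{lem}

\proof The sum is $Q$ times the mean value of the periodic function $\nu^j$, plus $O(R^2)$. Write $e^vg(v)=\int h(t)e^{-itv}dt$ with $h$ a Schwartz function. The inner sum in the definition of $\nu$ equals
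$$\int h(t)\prod_{p\mid q,\ p\le z}\big(1-p^{-(1+it)/\log z}\big)\,dt.$$
By H\"older's inequality, the mean of $\nu^j$ is
$$\ll\int|h(t)|\prod_{p\le z}\Big(1-\frac1p+\frac1p\min\Big(2,\frac{(1+|t|)\log p}{\log z}\Big)^{2j}\Big)dt.$$
By Mertens' estimates the product is $\ll(2+|t|)^{O(1)}/\log z$. \qed

Fix a smooth $V:\R\to[0,1]$, supported in $(\frac14,1)$ and equal to $1$ on $[\frac13,\frac23]$. Put
\begin{gather*}
W(t)=\sum_qV(q/Q)\nu(q)e(qt),\\
N(x)=\sum_qV(q/Q)\nu(q)\Phi(qf(x))=\sum_kc_kW(f_k(x)).
\end{gather*}
Let $W^\circ$ and $N^\circ$ be the same sums with $\nu$ replaced by $1$. By Poisson summation over the multiples of each $r\le R$, the function $W$ is negligible outside
$$\fM=\{t\in\R:\ \|rt\|\le R^2/Q\text{ for some integer }1\le r\le R\}.$$
Likewise $W^\circ(t)$ is negligible unless $\|t\|\le R/Q$.

\subsection{Removing small gradients.}
Let $\cS$ be the set of $x\in B_1$ for which there is $k\in\Z^n$ with
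\begin{equation}\label{eq:S}
0<|k|\le R^2H,\qquad\|f_k(x)\|\le R^2/Q,\qquad|\nabla f_k(x)|\le H^{1-\kappa}.
\end{equation}
Put
$$G=H^{1-\kappa}/R,\qquad\sigma_1=R/(QG),$$
and let $\chi_1$ be a $\sigma_1$-cutoff for $\cS$. By Taylor's theorem, points within $\sigma_1$ of $\cS$ satisfy \eqref{eq:S} up to constant factors. We apply \eqref{eq:BKM}, with $\lambda KT^{n-1}\ll R^{2n}H^{-\kappa}=H^{-\kappa/2}$, and obtain
\begin{equation}\label{eq:Ssmall}
\vol(\cS)\le\vol\{\chi_1\ne1\}\ll Q^{-c}.
\end{equation}

For a frequency $k$ put $\gamma_k=\Omega(|\nabla f_k|/G)$. This function is $G/(RH)$-smooth on $B_2$. Suppose $x\in B_1\setminus\cS$ and $f_k(x)\in\fM$. Applying the definition of $\cS$ to $rk$ shows that $|\nabla f_k(x)|>G$, so $\gamma_k(x)=1$. Therefore
\begin{equation}\label{eq:expand}
N(x)\approx c_0W(0)+\sum_{k\ \mathrm{frequency}}c_k\gamma_k(x)W(f_k(x))\qquad(x\in B_1\setminus\cS).
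\end{equation}
The same holds for $N^\circ$ and $W^\circ$.

\begin{lem}\label{lem:mean}
Let $a$ be $\sigma_1$-smooth, supported in $B_1$, and zero on $\cS$. Then
$$\int aN\approx c_0W(0)\int a,\qquad\int aN^\circ\approx c_0W^\circ(0)\int a.$$
\end{lem}

\proof By \eqref{eq:expand} it suffices to show that $\int a\gamma_k\,e(qf_k)$ is negligible for $q\asymp Q$. Apply Lem.~\ref{lem:ibp} with $Y=QG$ and $Z=QRH$. Here $\sigma_1Y=R$. \qed

\proof (of Thm.~\ref{thm:conv}.) Use the width $\beta=\max(2\psi(\lceil Q/3\rceil),(Q\log^2Q)^{-1/n})$. If \eqref{eq:main} has a solution $p\in[Q/3,2Q/3]$, then $N(x)\ge1$. Apply Lem.~\ref{lem:mean} with $a=w\chi_1$, where $w\in C_c^\infty(B_1)$ is nonnegative and equals $1$ on $B_0$. With Lem.~\ref{lem:sieve} and \eqref{eq:Ssmall}, it shows that the set of such $x\in B_0$ has measure
$$\ll\frac{\beta^nQ}{\log Q}+Q^{-c}\ll\sum_{Q/6<p\le Q/3}\psi(p)^n+(\log Q)^{-3}.$$
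This is summable over $Q$. \qed

\section{Prime denominators (II): divergence.}\label{sec:div}

\begin{thm}\label{thm:div}
Suppose $n\ge3$ and $s(f)\le n/2$. Let $\theta\in\R^n$, and let $\psi\ge0$ be non-increasing with $\sum_p\psi(p)^n=\infty$. For almost every $x\in U$, the inequality \eqref{eq:main} has infinitely many prime solutions.

The solutions may be required to lie in any given set $\cP$ of primes that has $\gg T/\log T$ elements in $[T,2T]$ for all large $T$.
\end{thm}

The hypothesis implies that $f$ has rank at least $2$ almost everywhere. The next proposition, proved in Sec.~\ref{sec:tangent}, needs only this.

\begin{prop}\label{prop:tangent}
Suppose $f$ has rank at least $2$ somewhere. About almost every point of $U$ there are analytic coordinates, a ball $B_0$ and a number $\delta>0$ with the following property. For $H\ge1$, consider the set of $x\in B_0$ for which there are linearly independent $k,k'\in\Z^n$ with
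\begin{equation}\label{eq:tangent}
\begin{gathered}
|k|,|k'|\le H,\qquad\|f_k(x)\|,\|f_{k'}(x)\|\le H^{-n+\delta},\\
|\nabla f_k(x)\wedge\nabla f_{k'}(x)|\le H^{7/4}.
\end{gathered}
\end{equation}
This set has measure $O(H^{-\delta})$.
\end{prop}

We work in these coordinates and take $\kappa\le\delta/(4n+4d)$. At level $Q$ we use the width $\beta_Q$, where
$$\beta_Q=\min\big(\psi(Q),(Q^{-1}\log Q)^{1/n}\big),\qquad M_Q=\beta_Q^nQ/\log Q\le1.$$
Since $\psi$ is non-increasing, $\sum_QM_Q=\infty$. The levels that violate \eqref{eq:width} have $M_Q\le(\log Q)^{-3}$. We discard them, and the sum still diverges. When several levels occur together we add a subscript $Q$ to our notation.

\subsection{Removing tangencies.}
For a frequency $k$, let $\cZ_k$ be the set of $x\in B_1$ such that $f_k(x)\in\fM$, $|\nabla f_k(x)|\ge G/2$, and there is $k'\in\Z^n$, independent of $k$, with
\begin{equation}\label{eq:Z}
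|k'|\le H^{1+\kappa},\quad\|f_{k'}(x)\|\le H^{-n+2n\kappa},\quad|\nabla f_k(x)\wedge\nabla f_{k'}(x)|\le H^{3/2+\kappa}.
\end{equation}
Put $\sigma_2=H^{-n-1/2+\kappa}$, and let $\zeta_k$ be a $\sigma_2$-cutoff for $\cZ_k$. Let $\cE$ be the set of $x\in B_0$ such that, for some frequency $k$, we have both $\zeta_k(x)\ne1$ and $f_k(x)\in\fM$.

\begin{lem}\label{lem:E}
We have $\vol(\cE)\ll H^{-\delta}$.
\end{lem}

\proof Let $x\in\cE$, with frequency $k$. Choose $y\in\cZ_k$ with $|x-y|\le\sigma_2$, and let $k'$ satisfy \eqref{eq:Z} at $y$.

Each of $f_k(x)$ and $f_k(y)$ is within $R^2/Q$ of a rational of denominator $\le R$. They differ by $O(RH\sigma_2)=o(R^{-2})$, so the two rationals coincide. Hence
$$|f_k(x)-f_k(y)|\le2R^2/Q.$$

Write $\nabla f_{k'}(y)=b\nabla f_k(y)+v$ with $v\perp\nabla f_k(y)$. Since $|\nabla f_k(y)|\ge G/2$, we have $b\ll H^{2\kappa+\varepsilon}$ and $|v|\ll H^{1/2+2\kappa+\varepsilon}$. Taylor's theorem for $f_{k'}-bf_k$ gives
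$$|f_{k'}(x)-f_{k'}(y)|\ll|b|R^2/Q+|v|\sigma_2+H^{1+3\kappa}\sigma_2^2\ll H^{-n+4\kappa}.$$
The wedge product in \eqref{eq:Z} changes by $O(1)$ between $y$ and $x$. Thus \eqref{eq:Z} holds at $x$, up to constant factors.

Choose $r\le R$ with $\|f_{rk}(x)\|\le R^2/Q$. As $3n\kappa<\delta$, the pair $rk,k'$ satisfies \eqref{eq:tangent} at $x$ with $H^{1+\kappa}$ in place of $H$. Now apply Prop.~\ref{prop:tangent}. \qed

\subsection{The first moment.}
Put
$$P(x)=\sum_{p\in\cP}V(p/Q)\Phi(pf(x)),\qquad X_Q=P\cdot\mathbf 1_{B_0\setminus(\cS\cup\cE)}.$$
Note that $0\le P\le\min(N,N^\circ)$. The point of the next lemma is that the sets we have removed carry little of the mass of $P$.

\begin{lem}\label{lem:first}
There is $C_1>0$ such that, for every nonnegative $w\in C_c^\infty(B_0)$,
$$\int wX_Q\ge C_1M_Q\int w-O_w(Q^{-c}).$$
\end{lem}

\proof Since $\chi_1$ vanishes on $\cS$ and $P\le N^\circ$,
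$$\int wX_Q\ge\int w\chi_0P-\int w\chi_0(1-\chi_1)N^\circ-\int_{\cE\setminus\cS}wN^\circ.$$
By Lem.~\ref{lem:single}, the first integral is $\approx c_0\sum_{p\in\cP}V(p/Q)\int w\chi_0$. This gives the main term.

For the second, we evaluate $\int w\chi_0N^\circ$ by Lem.~\ref{lem:single}. We evaluate $\int w\chi_0\chi_1N^\circ$ by Lem.~\ref{lem:mean}, which applies because $\sigma_1\le\sigma_0$. The difference is
$$\approx c_0W^\circ(0)\int w\chi_0(1-\chi_1)\ll Q^{-c},$$
by \eqref{eq:Ssmall} and the bound $c_0W^\circ(0)\ll\log Q$.

For the third, let $x\in B_0\setminus\cS$. Consider the $k\in\Z^n$ with $|k|\le RH$ and $\|f_k(x)\|\le R/Q$. No difference of two of them satisfies \eqref{eq:S}. So their gradients $\nabla f_k(x)$ are $H^{1-\kappa}$-separated, and there are $O((RH^\kappa)^d)$ of them. Since $N^\circ=\sum c_kW^\circ(f_k)$, we get $N^\circ(x)\ll H^{2d\kappa}\log Q$. By Lem.~\ref{lem:E} the third integral is $\ll H^{-\delta/2}\log Q$. \qed

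\subsection{The second moment.}
Fix $w_0\in C_c^\infty(B_1)$ with values in $[0,1]$, equal to $1$ on $B_0$. For each frequency $k$ of level $Q$ put
$$g_{Q,k}=c_k\,w_0\,\gamma_k\,\zeta_k\,W(f_k),\qquad g_Q=\sum_kg_{Q,k}.$$
By \eqref{eq:expand} and the definition of $\cE$,
\begin{equation}\label{eq:Ng}
N\approx c_0W(0)+g_Q\qquad\text{on }B_0\setminus(\cS\cup\cE).
\end{equation}

\begin{lem}\label{lem:second}
For any finite set of levels, $\int|\sum_Qg_Q|^2\ll1+\sum_QM_Q$.
\end{lem}

\proof Let $k,k'$ be frequencies of levels $Q\ge Q'$, and put $I=\int g_{Q,k}\overline{g_{Q',k'}}$. Unprimed parameters refer to $Q$. All the cutoffs in $I$ are $\sigma_2$-smooth. Expanding the two factors $W$ produces phases
$$F=qf_k-q'f_{k'},\qquad q\asymp Q,\quad q'\asymp Q',$$
whose derivatives are $O(Z)$ with $Z=QRH$. We distinguish three cases.

{\em Distant levels: $Q'<Q^{1-\kappa}$.} Where $\gamma_k\ne0$ we have $q|\nabla f_k|\gg QG=H^{n+1-\kappa-\varepsilon}$. On the other hand $q'|\nabla f_{k'}|\ll H^{(1-\kappa)(n+1+\varepsilon)}=o(QG)$. Lem.~\ref{lem:ibp} with $Y=QG$ shows that $I$ is negligible.

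{\em Nearby levels, with $k,k'$ independent.} Split the integral by means of the $\sigma_2$-smooth function
$$\omega=\Omega\big(|\nabla f_k\wedge\nabla f_{k'}|/H^{3/2}\big).$$
Where $\omega\ne0$,
$$|\nabla F|\ge\frac{q\,|\nabla f_k\wedge\nabla f_{k'}|}{|\nabla f_{k'}|}\gg Y:=H^{n+1/2-\varepsilon}.$$
Since $\sigma_2Y=H^{\kappa-\varepsilon}$, the part of $I$ weighted by $\omega$ is negligible.

Now let $x\in B_1$ be a point at which $(1-\omega)\gamma_k\zeta_k\ne0$. Suppose that $f_k(x)\in\fM_Q$ and $f_{k'}(x)\in\fM_{Q'}$. Then some multiple $r'k'$, with $1\le r'\le R$, satisfies \eqref{eq:Z}, because $R^2/Q'\le H^{-n+2n\kappa}$. So $x\in\cZ_k$, contradicting $\zeta_k(x)\ne0$. One of the two factors $W$ is therefore negligible at $x$. Thus $I$ is negligible.

The pairs in these two cases contribute $O(1)$ in all.

{\em Parallel $k,k'$.} For an integer $l\ne0$, the integral $\int w_0\gamma_k\,e(lf_k)$ is negligible. This follows from Lem.~\ref{lem:ibp} with $Y=|l|G$, $Z=|l|RH$ and $\sigma=G/(RH)$. Expanding $|W|^2$ and using Lem.~\ref{lem:sieve}, we get
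$$\int|g_{Q,k}|^2\le|c_k|^2\int w_0\gamma_k|W(f_k)|^2\ll|c_k|^2\,Q/\log Q.$$
For a primitive vector $m\in\Z^n$,
$$\sum_{l\ne0}|c_{lm}|\ll\beta_Q^n\,(\beta_Q|m|)^{-1}(1+\beta_Q|m|)^{-n}.$$
Put $\beta=\beta_Q$ and $\beta'=\beta_{Q'}$. By Cauchy--Schwarz, and since $n\ge3$, the parallel pairs of levels $Q,Q'$ contribute
$$\ll(M_QM_{Q'})^{1/2}(\beta\beta')^{n/2-1}\sum_{m\ne0}\frac{(1+\beta'|m|)^{-n}}{|m|^2}\ll(M_QM_{Q'})^{1/2}(\beta/\beta')^{n/2-1}.$$
With $a=\frac12-\frac1n>0$, the last expression equals
$$M_Q^{1/2+a}M_{Q'}^{1/2-a}\Big(\frac{Q'\log Q}{Q\log Q'}\Big)^a\ll(M_Q+M_{Q'})(Q'/Q)^{a/2}.$$
Summing over powers of two $Q'\le Q$ gives $O(\sum M_Q)$. \qed

\subsection{Proof of Thm.~\ref{thm:div}.}
Put $\Sigma_T=\sum_{Q\le T}M_Q$, which tends to infinity, and $Y_T=\Sigma_T^{-1}\sum_{Q\le T}X_Q$. By Lem.~\ref{lem:sieve} there is $C_2$ with $c_0W(0)\le C_2M_Q$. From $P\le N$ and \eqref{eq:Ng} we obtain, on $B_0$,
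$$\sum_{Q\le T}X_Q\le C_2\Sigma_T+\Big|\sum_{Q\le T}g_Q\Big|+\sum_{Q\le T}|g_Q|\mathbf 1_{\cS_Q\cup\cE_Q}+O(1).$$
By Lem.~\ref{lem:second}, the second term has $L^1$ norm $O(\Sigma_T^{1/2})$. The same lemma gives $\int|g_Q|^2\ll1$ for each $Q$. So the third term has bounded $L^1$ norm, by Cauchy--Schwarz, \eqref{eq:Ssmall} and Lem.~\ref{lem:E}. Hence $\max(Y_T-C_2,0)\to0$ in $L^1(B_0)$.

Let $\mathcal D$ be the set of $x\in B_0$ with $\sum_QX_Q(x)=\infty$. Outside $\mathcal D$ we have $Y_T\to0$ pointwise. For nonnegative $w\in C_c^\infty(B_0)$, Lem.~\ref{lem:first} and dominated convergence give
$$C_1\int w\le\liminf_{T\to\infty}\int w\min(Y_T,C_2)\le C_2\int_{\mathcal D}w.$$
As $w$ is arbitrary, $\mathcal D$ has full measure in $B_0$.

If $X_Q(x)>0$, some $p\in\cP\cap(Q/4,Q)$ satisfies $\|pf(x)-\theta\|<\beta_Q\le\psi(p)$. So \eqref{eq:main} has infinitely many solutions in $\cP$ for every $x\in\mathcal D$. \qed

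\section{Background on non-divergence and hyperplane sections.}\label{sec:back}

\subsection{Quantitative non-divergence.}
A function $F$ is {\em $(C,\alpha)$-good} on an open set if, for each ball $B$ in that set and each $t>0$,
$$\vol\{x\in B:|F(x)|<t\sup\nolimits_B|F|\}\le Ct^\alpha\vol(B).$$
We use the following facts from \cite[\S3]{KM}. Polynomials of bounded degree are uniformly good. The elements of a finite-dimensional space of analytic functions are uniformly good near any point. The norm of a vector of boundedly many uniformly good functions is good. We also use the next result.

\begin{thm}[{\cite[Thm.~5.2]{KM}, \cite[Thm.~6.2]{BKM}}]\label{thm:KM}
Let $\Lambda$ be a lattice of rank $n$, $B$ a ball, and $0<\rho\le1/n$. Let $h(x)$, for $x\in3^nB$, be a continuous family of injective linear maps from $\Lambda\otimes\R$ to a Euclidean space. Suppose that, for each nonzero subgroup $L\subset\Lambda$, the function $\covol(h(x)L)$ is $(C,\alpha)$-good on $3^nB$ and has supremum at least $\rho$ on $B$. Then the set of $x\in B$ for which $h(x)\Lambda$ has a nonzero vector shorter than $t$ has measure $\ll(t/\rho)^\alpha\vol(B)$. The constant depends only on $C$, $\alpha$ and the dimensions.
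\end{thm}

The usual statement concerns invertible matrices; apply it to $({}^th\,h)^{1/2}$.

\subsection{Tangent planes: proof of Prop.~\ref{prop:planes}.}\label{sec:planes}
Put $T=K^{n/2+1/4}$, and define
$$h(x)k=K^{-1-1/(2n)}\big(T\nabla f_k(x),\,k\big),\qquad k\in\Z^n.$$
At each point of the set to be estimated, $h(x)\Z^n$ has a nonzero vector of length $O(K^{-1/(2n)})$. The covolumes are norms of vectors whose entries are linear combinations of $1$ and the minors of $Df$. They are therefore uniformly good.

Let $L\subset\Z^n$ have rank $j$. Put $r=1$ if $j\le n/2$ and $r=2$ otherwise, so that $r\ge2j/n$. Let $A_L(x)$ be the restriction of $u\mapsto\nabla f_u(x)$ to $L\otimes\R$. Since $\covol(L)\ge1$,
$$\covol(h(x)L)\ge K^{-j-j/(2n)}\,T^r\,|\textstyle\bigwedge^rA_L(x)|\ge|\bigwedge^rA_L(x)|.$$
The last function does not vanish identically on $B_2$, for any real subspace of dimension $j$. For $r=1$ this is nondegeneracy, and for $r=2$ it is the hypothesis $s(f)\le n/2$. By compactness of the Grassmannian, its supremum on $B_2$ is $\gg1$. Now apply Thm.~\ref{thm:KM}. \qed

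\subsection{Choice of coordinates, and generic sections.}
From now on $f$ has rank at least $2$ somewhere, hence almost everywhere.

\begin{lem}\label{lem:coords}
About almost every point of $U$ there are analytic coordinates in which $\partial_1f,\dots,\partial_1^nf$ are linearly independent and $\partial_1f\wedge\partial_2f\ne0$.
\end{lem}

\proof Choose $n+1$ points of $U$ with affinely independent images, and a polynomial path in $U$ passing sufficiently close to each. Along this path $f$ lies in no hyperplane. By analyticity its Wronskian is nonzero somewhere. So there is a polynomial map $\ell:\R\to\R^d$ with $\ell(0)=0$ for which the analytic function
$$x\mapsto\det\big(\partial_t^jf(x+\ell(t))|_{t=0}\big)_{1\le j\le n}$$
is not identically zero.

Let $x$ be a point where this function is nonzero and $f$ has rank at least $2$. Complete $\ell'(0)$ to a basis $\ell'(0),e_2,\dots,e_d$ such that $Df(x)\ell'(0)$ and $Df(x)e_2$ are independent. The coordinates $y\mapsto x+\ell(y_1)+\sum_{i\ge2}y_ie_i$ have the required properties. \qed

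The next lemma is a local form of the classical fact that a general hyperplane section of a nondegenerate surface spans the hyperplane.

\begin{lem}\label{lem:section}
Let $\cV$ be a finite-dimensional space of analytic functions on a disc about $0\in\R^2$, containing $1$ and the coordinates $s,t$. There are $F\in\cV$ and an arc on which $F=0$ and $\nabla F\ne0$, such that only multiples of $F$ vanish on the arc.
\end{lem}

\proof For $F\in\cV$ near the function $t$, the equation $F=0$ defines an arc $C_F=\{(s,h_F(s))\}$ over a fixed small interval. The function $h_F(s)$ is analytic in $(F,s)$, and $\partial_tF\ne0$ on $C_F$. Let $\cV_F\subset\cV$ be the subspace vanishing on $C_F$.

Choose $F_0$ with $\dim\cV_{F_0}$ minimal. Choose finitely many $s_i$ so that evaluation at the points $(s_i,h_{F_0}(s_i))$ has kernel $\cV_{F_0}$. By minimality, for $F$ near $F_0$ the corresponding evaluation map has constant rank and kernel $\cV_F$. So the $\cV_F$ form an analytic vector bundle near $F_0$. We work there.

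For $A\in\cV_F$ put $g_A=\partial_tA/\partial_tF$, a function on $C_F$. Given $E\in\cV$, extend $A$ to a section of the bundle, and let $\dot A\in\cV$ be its derivative in the direction $E$. The derivative of $h_F$ in that direction is $-E/\partial_tF$. Differentiating the identity $A(s,h_F(s))=0$ gives
\begin{equation}\label{eq:dot}
\dot A=g_AE\qquad\text{on }C_F.
\end{equation}
So multiplication by $g_A$ preserves the finite-dimensional space $\cV|_{C_F}$, which contains $1$. Hence $g_A$ satisfies a polynomial equation and is constant.

Let $\cV_F^0=\{A\in\cV_F:g_A=0\}$. This is a subbundle, and $\cV_F=\R F\oplus\cV_F^0$. Let $A$ be a section of it. By \eqref{eq:dot}, $\dot A\in\cV_F$. Differentiating $\partial_tA(s,h_F(s))=0$ gives
$$g_{\dot A}=E\,\partial_t^2A/(\partial_tF)^2\qquad\text{on }C_F.$$
The left side is constant, both for $E=1$ and for $E=s$. So $\partial_t^2A=0$ on $C_F$, and $\dot A\in\cV_F^0$ for every $E$.

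The subspace $\cV_F^0$ is therefore locally independent of $F$. Its elements vanish on all the arcs $C_{F+b}$ with $b$ a small constant. These sweep out an open set, so $\cV_F^0=0$. \qed

Take the coordinates of Lem.~\ref{lem:coords}. For $u\in\R^n$ define
\begin{gather*}
\mathsf X_u=(\partial_2f_u)\,\partial_1-(\partial_1f_u)\,\partial_2,\\
\Delta(x,u)=\det\big(u,\ \mathsf X_uf(x),\ \dots,\ \mathsf X_u^{n-1}f(x)\big).
\end{gather*}
The flow $\varphi_u^t$ of $\mathsf X_u$ preserves Lebesgue measure and the function $f_u$.

The analytic function $\Delta$ is not identically zero. To see this, apply Lem.~\ref{lem:section} to the span of $1,f_1,\dots,f_n$ on a plane parallel to the first two axes. By Lem.~\ref{lem:coords} these functions are independent there, and two elements of their span are local coordinates. We obtain $u\ne0$ and an orbit of $\mathsf X_u$ whose image under $f$ spans a translate of $u^\perp$. Its Wronskian is nonzero somewhere, as required.

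Since $\Delta$ is locally good, on any compact subset of its domain
\begin{equation}\label{eq:sublevel}
\vol\{(x,u):|\Delta(x,u)|\le\eta\}\ll\eta^c.
\end{equation}

\subsection{Tangencies: proof of Prop.~\ref{prop:tangent}.}\label{sec:tangent}
We may assume that $H$ is large. Put
$$A=H^\delta,\qquad\eta=H^{-1/(16n)},\qquad\tau=\eta^2.$$
The exponents $c$ below do not depend on $\delta$. For $0<|k|\le H$ write $u=k/H$ and
$$S_k=\{x\in B_1:\|f_k(x)\|\le AH^{-n}\}.$$
Let $E_k\subset S_k$ be the set of $x\in B_0$ at which \eqref{eq:tangent} holds for some $k'$ independent of $k$. We must bound the measure of $\bigcup_kE_k$. We begin with a single orbit.

\begin{lem}\label{lem:orbit}
Let $x\in S_k$ and $|\Delta(x,u)|\ge\eta$. The proportion of $t\in[-\tau,\tau]$ with $\varphi_u^t(x)\in E_k$ is $O((A\tau)^c)$.
\end{lem}

\proof The columns of the determinant $\Delta$ are bounded. Hence $|u|\gg\eta$ and $|\mathsf X_uf(x)|\gg\eta$. Choose $\xi=(k_0,k)\in\Z^{n+1}$ with $|k_0+f_k(x)|\le AH^{-n}$; then $|\xi|\ll H$.

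{\em The lattice.} Given $\xi'=(k_0',k')\in\R^{n+1}$, write $k'=bk+v$ with $v\perp k$, and put
$$\pi(\xi')=(a,v)\in\R\oplus k^\perp,\qquad a=k_0'-bk_0+f_v(x).$$
The linear map $\pi$ has kernel $\R\xi$, so $\Lambda=\pi(\Z^{n+1})$ is a lattice of rank $n$. Also $\pi$ has the bounded linear section $(a,v)\mapsto(a-f_v(x),v)$. If $\xi,\xi_1,\dots,\xi_j\in\Z^{n+1}$ are independent, it follows that
$$1\le|\xi\wedge\xi_1\wedge\dots\wedge\xi_j|\ll H\,|\pi(\xi_1)\wedge\dots\wedge\pi(\xi_j)|.$$
So every nonzero subgroup of $\Lambda$ has covolume $\gg1/H$.

Let $\mathsf P(t)$ be the Taylor polynomial of degree $8n(n+1)$ of $f(\varphi_u^t(x))-f(x)$. It takes values in $k^\perp$. For $|t|\le\tau$ and $y=\varphi_u^t(x)$,
$$f(y)-f(x)=\mathsf P(t)+O(H^{-n-1}),\qquad\mathsf X_uf(y)=\mathsf P'(t)+O(H^{-n-1}).$$
Define
$$h(t)(a,v)=H^{-1/(4n)}\big(H^n(a+v\cdot\mathsf P(t)),\ H^{-3/4}\,v\cdot\mathsf P'(t),\ H^{-1}v\big).$$
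The squares of the covolumes $\covol(h(t)L)$ are polynomials of bounded degree. So the covolumes are uniformly good on $\R$.

{\em A tangency gives a short vector.} Suppose $y=\varphi_u^t(x)\in E_k$, with $k'$ as in \eqref{eq:tangent}. Choose $k_0'\in\Z$ with $|k_0'+f_{k'}(y)|\le AH^{-n}$, and put $(a,v)=\pi(k_0',k')\ne0$. Here $|v|\le H$ and $|b|\le1/|u|\ll1/\eta$. Since $f_k(y)=f_k(x)$,
$$a+v\cdot(f(y)-f(x))=(k_0'+f_{k'}(y))-b(k_0+f_k(x))\ll A\eta^{-1}H^{-n}.$$
Since $\mathsf X_uf_k=0$,
$$|v\cdot\mathsf X_uf(y)|=|\mathsf X_uf_{k'}(y)|\le H^{-1}|\nabla f_k(y)\wedge\nabla f_{k'}(y)|\le H^{3/4}.$$
Therefore $|h(t)(a,v)|\ll A\eta^{-1}H^{-1/(4n)}=A\tau\eta$.

{\em Lower bounds for covolumes.} First let $L\subset\Lambda$ have rank $n$. Take $t=0$, and project the last block of $h(0)$ onto the $(n-2)$-dimensional orthogonal complement of $\mathsf P'(0)$ in $k^\perp$. The resulting map has determinant
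$$H^{-1/4}\cdot H^n\cdot H^{-3/4}|\mathsf P'(0)|\cdot H^{-(n-2)}=H|\mathsf P'(0)|.$$
Hence $\covol(h(0)L)\gg|\mathsf P'(0)|\gg\eta$.

Next let $L$ have rank $j\le n-1$. Its span has an orthonormal basis of the form $(a_1,v_1),(0,v_2),\dots,(0,v_j)$. Keep the first coordinate of $h(t)$, and project the last block onto the span of $v_2,\dots,v_j$. The resulting matrix is triangular, so
$$\covol(h(t)L)\gg H^{-1/4}\,H^{n}\,H^{-(j-1)}\,H^{-1}\,|a_1+v_1\cdot\mathsf P(t)|\ge H^{3/4}|a_1+v_1\cdot\mathsf P(t)|.$$
As $v_1\cdot u=0$ and $|\Delta(x,u)|\ge\eta$, Cramer's rule gives
$$\max_{1\le i<n}|v_1\cdot\mathsf X_u^if(x)|\gg\eta|v_1|.$$
So the polynomial $a_1+v_1\cdot\mathsf P(t)$ has a coefficient of size $\gg\eta$ in some degree less than $n$. Its supremum on $[-\tau,\tau]$ is then $\gg\eta\tau^{n}=\eta H^{-1/8}$.

In both cases the supremum of the covolume on $[-\tau,\tau]$ is $\gg\eta$. Thm.~\ref{thm:KM}, with $\rho\asymp\eta$, proves the lemma. \qed

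To finish, cover $B_0$ by $O(\tau^{-d})$ disjoint cubes $\cC$ of side $\tau$, each meeting $B_0$. Let $\cC^*$ be a concentric cube of side $O(\tau)$ that contains $\varphi_u^t(\cC)$ whenever $|t|\le\tau$ and $|u|\le1$. There are $O(H^n\tau^{-d})$ pairs $(k,\cC)$.

Consider first the pairs for which $|\nabla f_u|<\eta$ throughout $\cC$. By \eqref{eq:BKM}, the union of the corresponding sets $S_k\cap\cC$ has measure $O((A\eta)^c)$.

For any other pair, some $\partial_if_u$ has constant sign on $\cC^*$, has size $\gg\eta$, and varies by at most a factor $2$. On each segment of $\cC^*$ in that direction, $f_k$ is monotonic and traverses an interval of length $\gg H\eta\tau\ge1$. Consequently
\begin{equation}\label{eq:slab}
\vol(S_k\cap\cC^*)\ll AH^{-n}\tau^d.
\end{equation}

Suppose that $|\Delta(\cdot,u)|<\eta$ somewhere on $\cC^*$. Then $\Delta\ll\eta$ on $\cC\times(u+[0,1/H)^n)$. By \eqref{eq:sublevel} there are $O(\eta^cH^n\tau^{-d})$ such pairs. By \eqref{eq:slab}, those not already treated contribute $O(A\eta^c)$.

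For the remaining pairs, $|\Delta(\cdot,u)|\ge\eta$ on $\cC^*$. For $|t|\le\tau$, the map $\varphi_u^{-t}$ preserves measure and carries $E_k\cap\cC$ into $S_k\cap\cC^*$. By Fubini's theorem, Lem.~\ref{lem:orbit} and \eqref{eq:slab},
$$\vol(E_k\cap\cC)\le\int_{S_k\cap\cC^*}\frac1{2\tau}\int_{-\tau}^{\tau}\mathbf 1_{E_k}(\varphi_u^t(x))\,dt\,dx\ll(A\tau)^cAH^{-n}\tau^d.$$

Altogether
$$\vol\Big(\bigcup_kE_k\Big)\ll(A\eta)^c+A\eta^c+A(A\tau)^c.$$
This is $O(H^{-\delta})$ if $\delta$ is small enough. \qed

\end{document}
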